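\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\ainf}{a_{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Collective rest of chaotic ensembles at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mean field with weights of both signs can hold logistic maps above the period-doubling
accumulation point at a stable fixed point. This was known at and near full coupling, with a
basin estimate at full coupling only. Here the existence question is settled for every coupling
$0<\eps\le1$ and every ensemble size. Some weight book produces rest if and only if the units are
not all identical, every such book contains a negative weight, and the least total negative weight
is of order $1/\eps$ at weak coupling. For parameters drawn from a distribution with infinite
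support and upper end $a_+$, a book of bounded leverage attracts all but an exponentially small
fraction of initial states whenever $\eps>1-3/a_+$. This threshold, which equals $1/4$ for
$a_+=4$, is sharp for bounded leverage and rest levels in the unit interval. The book extrapolates
in the parameter, so that the ensemble imitates a stable virtual unit that it does not contain and
inherits that unit's level and response. The same argument proves a basin theorem for the
non-affine Ricker family.
\end{abstract}

\maketitle

\paragraph{Introduction.}
Globally coupled chaotic maps synchronize, form clusters and sustain collective oscillations
\cite{kaneko}. Coupling can also stop the motion altogether, as in amplitude death \cite{saxena}.
For identical maps with positive weights, this has been achieved by coupling through the states
\cite{sinha}, by sequential updating \cite{atmanspacher} and by random delays \cite{masoller}.

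Pillai \cite{pillai} recently found a route that uses only the current map outputs. The units have
different parameters, and the mean field carries a \emph{book} of weights of either sign. At full
coupling the ensemble reduces to a single logistic map with the weighted mean parameter, which
negative weights can move into the stable range. Reference~\cite{pillai} proves that positive
books cannot rest near full or near zero coupling, and that signed rest survives in an
unquantified window below full coupling. At full coupling it also proves that the basin of a
diversified book tends to full measure. The barrier for positive books at intermediate coupling is
left open there, with numerical support for two units. The reduction to one map is lost as soon as
the coupling is partial.

Two theorems are proved here without that reduction. The first decides at every coupling which
ensembles can rest, and finds the order of the cost. The second carries the basin theorem and the
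design of the collective response from full coupling down to a sharp threshold.

\paragraph{Model and rest.}
Write $g_a(x)=ax(1-x)$ and $c=1-\eps$. The noise-free model of Ref.~\cite{pillai} is
\begin{equation}
 x^{(i)}_{n+1}=c\,g_{a_i}\bigl(x^{(i)}_n\bigr)+\eps\,\bar g_n,\qquad
 \bar g_n=\sum_{k=1}^N w_k\,g_{a_k}\bigl(x^{(k)}_n\bigr),
 \label{eq:model}
\end{equation}
with real weights summing to one. No saturation is applied. A negative weight is a \emph{short}.
The short mass is $S=\sum_i\max(-w_i,0)$, and the leverage is $\|w\|_1=1+2S$. The extreme
parameters are $a_-$ and $a_+$, and $\ainf\approx3.5699$ is the accumulation point. A \emph{rest}
is a fixed point $(x_1,\dots,x_N)\in\mathbb R^N$ whose Jacobian has spectral radius below one. Its
\emph{level} is $z=\sum_iw_ix_i$.

At a fixed point, the weighted sum of Eq.~\eqref{eq:model} gives $\bar g=z$. Each unit therefore
solves
\begin{equation}
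 x_i=c\,g_{a_i}(x_i)+y,\qquad y=\eps z .
 \label{eq:fix}
\end{equation}
Put $\gamma_i=a_i(1-2x_i)$ and $\mu_i=c\gamma_i$. Equation~\eqref{eq:fix} implies
\begin{equation}
 (1-\mu_i)^2=D(a_i),\qquad D(a)=(ca-1)^2+4cay .
 \label{eq:D}
\end{equation}
The Jacobian is $J=M\Gamma$, where $M=cI+\eps\mathbf 1w^\top$ and $\Gamma=\diag(\gamma_i)$. Since
$\det M=c^{N-1}$, for $c>0$
\begin{equation}
 \det J=c^{-1}\prod_i\mu_i .
 \label{eq:det}
\end{equation}

\begin{quote}\emph{Theorem 1 (rest at every coupling).} Let $\ainf<a_i\le4$ for all $i$, and let
$0<\eps\le1$.

(a) No book with $w\ge0$ has a rest.

(b) If $a_-=a_+$, no book has a rest.

(c) If $a_-<a_+$, a book supported on two units has a rest, with $S<8/[3\eps(a_+-a_-)]$.

(d) If $ca_->3$, every rest has negative level and $S>5(ca_--3)/(12\eps)$.
\end{quote}

\noindent Shorts and heterogeneity are thus necessary at every coupling, and with a suitable book
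they are sufficient. For a fixed heterogeneous list, (c) and (d) show that the least short mass is
of exact order $1/\eps$ as $\eps\to0$.

At $\eps=1$ the theorem follows from Ref.~\cite{pillai}. The fixed points are then homogeneous,
with nonzero multiplier $\bar a$ or $2-\bar a$, where $\bar a=\sum_iw_ia_i$. In cases (a) and (b)
one has $\bar a>3$. For (c), the book on the two extreme units with $\bar a=2$ has
$S=(a_--2)/(a_+-a_-)$. The proofs below take $0<c<1$.

\emph{Proof of (a).} Units of zero weight do not act on the others and can be discarded, so let
all $w_i>0$. Write $\langle v\rangle=\sum_iw_iv_i$. In the inner product $\langle uv\rangle$, the
matrix $M$ is self-adjoint and positive definite, with $M^{-1}=(I-\eps\mathbf 1w^\top)/c$. Hence
$J$ is similar to the self-adjoint matrix $M^{1/2}\Gamma M^{1/2}$. Suppose that a fixed point has
spectral radius at most one. Then $\Gamma\le M^{-1}$ as quadratic forms, which reads
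\begin{equation}
 \bigl\langle(1-\mu)v^2\bigr\rangle\ge\eps\langle v\rangle^2
 \quad\text{for all }v\in\mathbb R^N .
 \label{eq:form}
\end{equation}
Equation~\eqref{eq:fix} can be written $(1-\mu_i)x_i=\eps z+ca_ix_i^2$. For $v_i=\min(x_i,0)$, the
left side of Eq.~\eqref{eq:form} is therefore $\eps z\langle v\rangle+c\langle av^3\rangle$. Since
$z\ge\langle v\rangle$ and $\langle v\rangle\le0$, the first term is at most
$\eps\langle v\rangle^2$. This forces $\langle av^3\rangle\ge0$, so $v=0$ and every $x_i\ge0$.

If $z=0$, all $x_i$ vanish, and $J$ is a non-negative matrix with row sums above three. If $z>0$,
no $x_i$ vanishes, by Eq.~\eqref{eq:fix}. The smallest coordinate $x_j$ obeys
$x_j\ge cg_{a_j}(x_j)+\eps x_j$, so $g_{a_j}(x_j)\le x_j$ and $x_j\ge1-1/a_j>2/3$. Then every
$\gamma_i<-1$, and $-J$ is a non-negative matrix with row sums above one. The spectral radius of a
non-negative matrix is at least its smallest row sum, so both cases give a contradiction.
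$\square$

\emph{Proof of (b).} Let $a$ be the common parameter and $\alpha=ca$. At a homogeneous fixed point
the uniform mode has multiplier $a$ or $2-a$, so it is unstable. Otherwise $D>0$, and the units
occupy both roots $(\alpha-1\pm\sqrt D)/(2\alpha)$ of Eq.~\eqref{eq:fix}, where
$\mu=1\mp\sqrt D$. Let $W_\pm$ be the total weights on the two roots, and put
$V=\eps(W_+-W_-)\sqrt D$. The relation $y=\eps z$ becomes $2\alpha y=\eps(\alpha-1)+V$. With
Eq.~\eqref{eq:D} this gives
\[
 V=\tfrac12\bigl[D-(\alpha-1)^2\bigr]-\eps(\alpha-1).
\]
The vectors that are constant on each of the two groups form a $J$-invariant plane. On it $J$ has
trace $2+(\eps-V)/c$ and determinant $(1-D)/c$, so its characteristic polynomial $p$ satisfies
\[
 c\,p(1)=V-D=-\tfrac12\bigl[D-\eps^2+(\alpha-c)^2\bigr].
\]
A determinant below one requires $D>\eps$. Then $p(1)<0$, and $J$ has an eigenvalue above one.
$\square$

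\emph{Proof of (d).} By Eq.~\eqref{eq:det}, some unit has $|\mu_i|<1$, and so $D(a_i)<4$. With
$\alpha=ca_i\in(3,4)$ this means
\[
 y<-\frac{(\alpha-3)(\alpha+1)}{4\alpha}\le-\frac5{16}(ca_--3).
\]
For $y<0$, the two roots of Eq.~\eqref{eq:fix} are positive and have sum below $3/4$. Every $x_k$
therefore lies in $(0,3/4)$, so $y/\eps=z\ge-3S/4$. $\square$

Part (c) is proved in Appendix~\ref{app:two}. The book is explicit: it chooses the field so that
the most unstable unit sits exactly where its own map has slope $-1$.

\paragraph{Reliability of rest: a basin theorem at partial coupling.}
The rest of Theorem 1(c) is shown only to be locally attracting. A large basin is obtained from a
different book, which spreads its weight over many parameter values. Call a list
\emph{$(K,\delta,m)$-diverse} if it contains $m$ disjoint groups of $K$ units, such that within
each group the parameters differ pairwise by at least $\delta$.

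Fix a \emph{virtual parameter} $b\in(1,3)$. The map $g_b$ has the stable fixed point $z_b=1-1/b$,
with multiplier $\lambda=2-b$.

\begin{quote}\emph{Theorem 2 (reliable rest).} Let $0<\eps\le1$, $3<a_+\le4$ and $b\in(1,3)$
satisfy
\begin{equation}
 (ca_+-1)^2+4c\eps a_+z_b<4,
 \label{eq:cond}
\end{equation}
and let $\eta>0$. There is an integer $K$, and for each $\delta>0$ there are constants
$L,C,\beta>0$, with the following property. Every $(K,\delta,m)$-diverse list in $(3,a_+]$, of any
length $N$, admits a book with $\|w\|_1\le L$ and $\max_i|w_i|\le L/m$ such that:

(i) there is a rest with level exactly $z_b$;

(ii) the initial states in $[0,1]^N$ that converge to it have measure at least $1-Ce^{-\beta m}$;

(iii) the linear response of $\sum_iw_ix^{(i)}_n$ to a common additive input has a transfer
function within $\eta$ of $1/(\nu-\lambda)$ on $|\nu|=1$.
\end{quote}

\noindent Condition~\eqref{eq:cond} holds for $b$ close enough to one whenever $\eps>1-3/a_+$. For
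$\eps\ge\frac12$ it holds for every $b\in(1,3)$, because its left side is then below $1+\frac83$.

The proof is in Appendix~\ref{app:basin}, and its idea is as follows. An ensemble of identical
units with parameter $b$ would settle to $z_b$. Under Eq.~\eqref{eq:cond}, its field would also
bring to rest any passive unit with parameter in $[b,a_+]$. The trajectory of a passive unit is an
analytic function of its parameter, bounded uniformly in time on one complex neighborhood of
$[b,a_+]$. A single signed combination of parameters above three therefore reproduces the value at
$b$ at all times. The real ensemble generates, to any accuracy, the field of the virtual one. The
book of Ref.~\cite{pillai} is the special case of linear extrapolation, which is exact at full
coupling because the outputs of synchronized units are linear in $a$.

Condition~\eqref{eq:cond} says that $D(a_+)<4$ at the level $z_b$. It cannot be relaxed, even for
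local stability.

\begin{quote}\emph{Proposition (sharpness).} Fix $0<\eps<1$ and $L,\kappa,\varphi>0$. There is an
$N_0$ with the following property. If $N>N_0$, $z\in[0,1]$, all $a_i\in(3,4]$, and
$D(a_i)\ge4+\kappa$ for at least $\varphi N$ units, then no book with $\|w\|_1\le L$ has a rest at
level $z$.
\end{quote}

\emph{Proof.} At such a rest, Eq.~\eqref{eq:D} gives $D\le13$ and $|\mu_i|\le5$ for all units. It
also gives $|\mu_i|\ge\sqrt{4+\kappa}-1>1$ for at least $\varphi N$ of them. Choose an even $k$,
depending only on $\kappa$ and $\varphi$, so large that $\sum_i\mu_i^k\ge2N$. Write
$J=U+\mathbf 1p^\top$, with $U=\diag(\mu_i)$ and $p_i=\eps w_i\mu_i/c$. Both $\|p\|_1$ and the
maximum-norm operator norms of $U$ and $J$ are at most $R=5(1+\eps L/c)$. Hence
\[
 \bigl|\tr J^k-\tr U^k\bigr|
 =\Bigl|\sum_{j=0}^{k-1}p^\top U^{k-1-j}J^j\mathbf 1\Bigr|\le kR^k .
\]
Stability gives $|\tr J^k|\le N$, and therefore $N\le kR^k$. $\square$

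\begin{quote}\emph{Corollary (threshold).} Draw the parameters independently from a distribution
on $(\ainf,4]$ whose support is infinite and has upper end $a_+$. Each of the following holds with
probability tending to one exponentially in $N$.

If $\eps>1-3/a_+$, a book with leverage bounded independently of $N$ has a rest with level in
$(0,1)$, whose basin misses an exponentially small fraction of $[0,1]^N$.

If $\eps<1-3/a_+$, then for any fixed $L$, no book with leverage at most $L$ has a rest with level
in $[0,1]$.
\end{quote}

\emph{Proof.} In the first case choose $b$ satisfying Eq.~\eqref{eq:cond}, and take $K$ separated
intervals of positive probability. By Hoeffding's inequality \cite{hoeffding}, each contains a
fixed positive fraction of the units, except on an event of exponentially small probability.
Theorem 2 then applies with $m$ proportional to $N$. In the second case, a positive fraction of
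the units has $(ca_i-1)^2\ge4+\kappa$ for some $\kappa>0$. Since $D(a)\ge(ca-1)^2$ for $z\ge0$,
the Proposition applies. $\square$

For parameters uniform on $(\ainf,4)$, the ensemble considered in Ref.~\cite{pillai}, the
threshold is exactly $\eps=1/4$.

\paragraph{Rest as a tunable pole.}
Add the same input $\xi_n$ to every unit in Eq.~\eqref{eq:model}, and linearize about a rest. Let
$\nu^{-1}$ denote a one-step delay, and define
\[
 \Lambda(\nu)=\sum_i\frac{w_i\gamma_i}{\nu-\mu_i}.
\]
The field responds as $\delta\bar g=\Lambda(\eps\,\delta\bar g+\xi)$, and the collective coordinate
as $\nu\,\delta z=\delta\bar g+\xi$. Hence
\begin{equation}
 \frac{\delta z}{\xi}=\frac{1+c\Lambda(\nu)}{\nu\,[1-\eps\Lambda(\nu)]}.
 \label{eq:transfer}
\end{equation}
For the virtual ensemble $\Lambda=\lambda/(\nu-c\lambda)$, and Eq.~\eqref{eq:transfer} reduces to
$1/(\nu-\lambda)$ at every coupling. The book of Theorem 2 makes $\Lambda$ uniformly close to this
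function on the unit circle. For common inputs, the one-pole filter of Ref.~\cite{pillai} is thus
available to any accuracy at partial coupling. For $\eps\ge\frac12$ its pole can be placed
anywhere in $(-1,1)$.

\paragraph{Generality: a non-affine family.}
The argument uses analyticity in the parameter, and does not need linearity. It therefore covers
the Ricker family, whose basin was studied numerically at full coupling in Ref.~\cite{pillai}.

\begin{quote}\emph{Theorem 3 (Ricker ensembles).} Let $g_a(x)=xe^{a(1-x)}$, with parameters in
$(2,a_+]$, and let $c(a_+-1)<1$. Fix $b\in(0,2)$ and $R_0>0$. Then the conclusions of Theorem 2
hold with level $1$, with $\lambda=1-b$, and with the uniform probability measure on $[0,R_0]^N$.
\end{quote}

\noindent The proof is in Appendix~\ref{app:ricker}.

\paragraph{Relation to prior work.}
The model, the notions of book and rest, and the determinant identity come from
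Ref.~\cite{pillai}. Relative to that paper, Theorem 1(a) closes the gap between the two exclusion
windows, for all $N$ and all real fixed points. Part (b) extends the exclusion for identical units
from homogeneous to arbitrary fixed points. Parts (c) and (d) complete the observation that
bounded leverage fails at weak coupling: rest exists there, and its cost is of order $1/\eps$. The
positive-weight routes of Refs.~\cite{sinha,atmanspacher,masoller} use other forms of coupling and
do not conflict with Theorem 1.

Heterogeneity is a known source of order in coupled maps \cite{shibata}. Convergence of strongly
coupled ensembles to synchronized states in the infinite-size limit is studied by S\'elley and
Tanzi \cite{selley}. Chen \cite{chen} treats the stabilization of linear ensembles by one common
feedback, and notes that a finite-rank feedback cannot move a continuum of unstable modes. The
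Proposition is a finite-size version of that obstruction. The present problem differs in that the
same weights must create the fixed point, stabilize it and control the nonlinear transient.

Several tools are classical. The extrapolation formula is Hermite's contour integral for rational
interpolation \cite{walsh}, and the conditioning of such extrapolation is analyzed in
Refs.~\cite{demanet,trefethen}. The comparison with independent copies is the usual
propagation-of-chaos argument \cite{sznitman}. Hoeffding's inequality was applied to the first
iterate in Ref.~\cite{pillai}. The new step is to extrapolate whole trajectories, uniformly in
time and inside the feedback loop.

\paragraph{Conclusion.}
Under output coupling, logistic units above the accumulation point can be brought to rest at any
positive coupling exactly when they are not all identical, and only with shorts. Above
$\eps=1-3/a_+$, a sufficiently diverse ensemble reaches a designed rest from nearly every initial
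state. Below that value, large ensembles with bounded leverage cannot rest at any level in the
unit interval.

The results have limits. The number $K$ and the leverage $L$ in Theorem 2 are not evaluated and
may be very large, whereas two parameter values and explicit constants suffice at full coupling
\cite{pillai}. The variance formulas of Ref.~\cite{pillai} for independent unit noise are not
extended here. Whether a rest of negative level can attract nearly all initial states below the
threshold remains open.

\appendix
\section{A two-unit book for every coupling}
\label{app:two}

Let $0<c<1$. Since $\ainf>7/2$, every ratio $r=a_i/a_+$ lies in $[7/8,1]$. Define
\[
 X_+=\frac{a_++1}{2a_+},\qquad G_+=g_{a_+}(X_+)=\frac{a_+^2-1}{4a_+},
\]
and set $y=X_+-cG_+$. Then $X_+$ solves Eq.~\eqref{eq:fix} for the parameter $a_+$, with
$\gamma=-1$. For $3<a_+\le4$,
\begin{equation}
\begin{gathered}
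 0<\frac{G_+-X_+}{G_+}=\frac{a_+-3}{a_+-1}\le\frac13,\\
 a_+(G_+-X_+)=\frac{(a_++1)(a_+-3)}4\le\frac54 .
\end{gathered}
 \label{eq:bounds}
\end{equation}

\emph{The driven units.} For a unit with parameter $a=ra_+$, put $t=cr$ and look for a solution
$x=X_+-\Delta$, with $d=ca\Delta$. Equation~\eqref{eq:fix} becomes
\begin{equation}
 \Delta\,(1+t-d)=c(1-r)G_+ .
 \label{eq:Delta}
\end{equation}
Multiplying by $ca$ gives the equivalent form
\begin{equation}
 d(1+t-d)=\frac{a_+^2-1}{4}\,\frac{t^2(1-r)}{r}.
 \label{eq:d}
\end{equation}
The right side is at most $\frac{15}4t^2(1-r)/r$. At $d_0=\frac5{22}(2-t)$ the left side equals
$\frac{15}{484}(2-t)(4+9t)$. This is strictly larger provided that
\[
 \frac{(2-t)(4+9t)}{t^2}>121\,\frac{1-r}{r}.
\]
The left side here is $8/t^2+14/t-9$, which decreases in $t$, and $t\le r$. It is therefore enough
to check $t=r$, where the inequality is $112r^2-107r+8>0$. This quadratic equals $1/8$ at $r=7/8$
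and increases thereafter.

Equation~\eqref{eq:d} thus has a root $d\in[0,d_0)$, which is positive when $r<1$. Place each unit
at the corresponding $x$. Its multiplier is $\mu=2d-t$, and since $d_0<5/11$ and $t<1$, one has
$|\mu|<1$.

\emph{The book.} Let unit 1 have parameter $a_-$ and unit 2 have parameter $a_+$. From now on $r$,
$t$, $d$ and $\Delta$ refer to unit 1. Set
\begin{equation}
 w_1=\frac{c\,(G_+-X_+)}{\eps\Delta},\qquad w_2=1-w_1,
\end{equation}
and give all other units zero weight. Then $z=X_+-w_1\Delta$ satisfies $\eps z=y$. The weighted sum
of Eq.~\eqref{eq:fix} gives $\bar g=z$, so the chosen states form a fixed point of
Eq.~\eqref{eq:model}. Equation~\eqref{eq:Delta} gives $\Delta>c(1-r)G_+/2$. By
Eq.~\eqref{eq:bounds},
\[
 S<w_1<\frac{2}{3\eps(1-r)}\le\frac{8}{3\eps(a_+-a_-)} .
\]

\emph{Stability.} The Jacobian is block triangular, and the unweighted units contribute their
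multipliers $\mu_i\in(-1,1)$. Since $\gamma_2=-1$, the block of units 1 and 2 has determinant
$-\mu_1$ and trace $\mu_1-1+Q$, where $Q=\eps w_1(1+\gamma_1)$. Its characteristic polynomial is
\[
 p(\nu)=(\nu+1)(\nu-\mu_1)-Q\nu .
\]
Using $1+\gamma_1=1-r+2a_-\Delta$ and Eqs.~\eqref{eq:bounds} and \eqref{eq:Delta},
\[
\begin{gathered}
 Q=(G_+-X_+)\Bigl[\frac{1+t-d}{G_+}+2ta_+\Bigr],\\
 0<Q\le\frac{1+t-d}3+\frac{5t}2 .
\end{gathered}
\]
Hence $|p(0)|=|\mu_1|<1$, $p(-1)=Q>0$, and
\[
 p(1)=2(1+t-2d)-Q\ge\tfrac{11}3(d_0-d)>0 .
\]
These are the Jury conditions for both roots to lie in the open unit disk. This proves
Theorem 1(c). $\square$

\section{The virtual ensemble and its basin}
\label{app:basin}

Let $A=[b,a_+]$, $y=\eps z_b$ and $f_a(x)=cg_a(x)+y$. The function $D$ of Eq.~\eqref{eq:D} is
convex and positive on $[0,a_+]$, with $D(0)=1$ and $D(a_+)<4$. So $0<D<4$ on $A$. The positive
fixed point of $f_a$ is
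\[
 X(a)=\frac{2y}{1-ca+\sqrt{D(a)}}\in(0,1),
\]
and it is holomorphic near $A$. Define the functions $G(a)=g_a(X(a))$, $\gamma(a)=g_a'(X(a))$ and
$\mu=c\gamma=1-\sqrt D$. Then $|\mu|<1$ on $A$, $G(b)=z_b$ and $\gamma(b)=\lambda$.
Differentiating $G$ and using $X=cG+y$ gives $G'=X(1-X)/(1-\mu)>0$ on $A$.

\emph{Step 1: the virtual field settles every unit.} Label initial states by $s\in[0,1]$, and let
$\mathbb E$ denote integration over $s$. Define $u_0(a,s)=s$ and
\begin{equation}
 u_{n+1}=cg_a(u_n)+y_n,\qquad y_n=\eps\,\mathbb E\,g_b\bigl(u_n(b,s)\bigr).
 \label{eq:virtual}
\end{equation}
For $a\in A$ all values stay in $[0,1]$. A logistic map with parameter in $(1,3)$ attracts all of
$(0,1)$ to its stable fixed point \cite{devaney}, and the convergence is uniform on compact
subsets.

Let $I_n$ be the range of $u_n(b,\cdot)$, a compact interval. Each value of $u_{n+1}(b,\cdot)$ is
an average of values of $g_b$ on $I_n$, so $I_{n+1}\subset g_b(I_n)$. Also
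$I_1\subset[\eps b/6,b/4]\subset(0,1)$. Thus $I_n$ shrinks to $z_b$, and $y_n\to y$.

For $c>0$, the other fixed point $X^-$ of $f_a$ is negative. The increasing affine map from
$[X^-,1-X^-]$ onto $[0,1]$ conjugates $f_a$ to the logistic map with parameter
$1+\sqrt{D(a)}\in(1,3)$. So $f_a$ attracts all of $[0,1]$ to $X(a)$. This is trivially true for
$c=0$ as well.

Choose $\rho\in(|\lambda|,1)$, $r_0>0$ and a complex neighborhood
$\Omega=\{a:\operatorname{dist}(a,A)<h\}$ with two properties: $X$ is bounded and holomorphic on
$\Omega$, and $|cg_a'(x)|\le\rho$ whenever $a\in\Omega$ and $|x-X(a)|\le r_0$. By compactness,
some iterate $f_a^k$ maps $[0,1]$ to within $r_0/2$ of $X(a)$, simultaneously for all $a\in A$.
Because $y_n\to y$, comparison over $k$ steps gives an $n_0$ such that $|u_{n_0}-X|<3r_0/4$ on
$A\times[0,1]$ and $|y_n-y|\le(1-\rho)r_0$ for $n\ge n_0$. Since $u_{n_0}$ is continuous, $h$ can
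be reduced so that $|u_{n_0}-X|\le r_0$ on $\Omega\times[0,1]$. From then on this bound persists,
and
\[
 |u_{n+1}-X|\le\rho\,|u_n-X|+|y_n-y| .
\]
Hence $u_n\to X$ uniformly on $\Omega\times[0,1]$. The domain $\Omega$ is now fixed.

\emph{Step 2: uniform local stability.} Let $\mathcal H$ be the space of bounded holomorphic
functions on $\Omega$. Let $\mathcal B$ be the space of bounded continuous functions on
$\Omega\times[0,1]$ that are holomorphic in $a$. Both carry the supremum norm. Put
$\ell_b(f)=f(b)$. Call a linear functional $\ell$ on $\mathcal H$ \emph{$\theta$-admissible},
where $\theta\le1$, if
\begin{equation}
 \|\ell-\ell_b\|\le\theta,\qquad \ell(1)=1,\qquad \ell(G)=z_b .
 \label{eq:adm}
\end{equation}
Consider the map
\begin{equation}
 F(u)=c\,g_a(u)+\eps\,\Pi\bigl(g_a(u)\bigr)
 \label{eq:F}
\end{equation}
in two settings. In the first, $u\in\mathcal B$ and $\Pi=\ell\circ\mathbb E$, so $\|\Pi\|\le2$. In
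the second, $u\in\mathbb C^N$ with the maximum norm, $\Pi(v)=\sum_iw_iv_i$ and
$\ell(f)=\sum_iw_if(a_i)$. Functions of $a$ are then evaluated at the $a_i$, the map $F$ is
Eq.~\eqref{eq:model}, and $\|\Pi\|=\|w\|_1$.

In both settings $X$ is a fixed point when $\ell$ is admissible, and the derivative there is
$Jv=\mu v+\eps\Pi(\gamma v)$. Fix $\rho_1\in(\rho,1)$. For $|\nu|\ge\rho_1$ put
$\Lambda_\ell(\nu)=\ell\bigl(\gamma/(\nu-\mu)\bigr)$. Solving the linear equation gives
\begin{equation}
 (\nu-J)^{-1}v=\frac1{\nu-\mu}
 \left[v+\frac{\eps\,\Pi\bigl(\gamma v/(\nu-\mu)\bigr)}{1-\eps\Lambda_\ell(\nu)}\right]
 \label{eq:res}
\end{equation}
wherever the last denominator is nonzero. For $|\nu|\ge\rho_1$,
\begin{equation}
\begin{gathered}
 |1-\eps\Lambda_{\ell_b}|=\Bigl|\frac{\nu-\lambda}{\nu-c\lambda}\Bigr|\ge\frac{\rho_1-\rho}2,\\
 |\Lambda_\ell-\Lambda_{\ell_b}|\le\frac{\theta\|\gamma\|}{\rho_1-\rho}.
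\end{gathered}
 \label{eq:close}
\end{equation}
Take $\theta$ so small that $|1-\eps\Lambda_\ell|\ge(\rho_1-\rho)/4$. Then $J$ has no spectrum in
$|\nu|\ge\rho_1$. Cauchy's formula on $|\nu|=\rho_1$ gives $\|J^n\|\le C_1\rho_1^n$, where $C_1$
depends on $\ell$, $w$ and $N$ only through a bound on $\|\Pi\|$.

The remainder $F(X+v)-X-Jv$ has norm at most $C_2\|v\|^2$ for $\|v\|\le1$, with the same
dependence. In the equivalent norm $\sup_n\rho_1^{-n}\|J^nv\|$, the map $F$ therefore shrinks the
distance to $X$ by the factor $\rho_2=(1+\rho_1)/2$ on a small ball. So for each $P$ there is a
radius $r(P)\in(0,1]$ with the following property. If $\|\Pi\|\le P$, every orbit starting within
$r(P)$ of $X$ approaches $X$ at the rate $\rho_2^n$, with a prefactor depending only on $P$.

\emph{Step 3: the transient persists.} Let $u_n^\ell$ be the orbit of $u_0$ under
Eq.~\eqref{eq:F} in $\mathcal B$. For $\ell=\ell_b$ it is the orbit~\eqref{eq:virtual}, which by
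Step 1 lies within $r(2)/2$ of $X$ at some time $T_0$. The first $T_0$ iterates depend
continuously on $\ell$ in norm. After $\theta$ is reduced, $u^\ell_{T_0}$ lies within $r(2)$ of
$X$ for every $\theta$-admissible $\ell$. Step 2 then gives
\begin{equation}
 \|u_n^\ell-X\|\le C_3\rho_2^n\qquad(n\ge0),
 \label{eq:mf}
\end{equation}
with $C_3$ independent of $\ell$.

By Eq.~\eqref{eq:close}, a further reduction of $\theta$ brings Eq.~\eqref{eq:transfer} within
$\eta$ of $1/(\nu-\lambda)$ on $|\nu|=1$. The number $\theta$ is now fixed. It depends only on
$\eps$, $a_+$, $b$ and $\eta$.

\emph{Step 4: an admissible book.} Let $\phi$ map $\Omega$ conformally onto the unit disk, with
$\phi(b)=0$ and $\phi'(b)>0$. By symmetry $\phi$ is real on $A$, with $\phi'>0$ there. Put
$q=\max_A|\phi|<1$.

For one group, with parameters $a_1,\dots,a_K$ and $K\ge2$, set $t_j=\phi(a_j)$. These are
distinct nonzero real numbers. Define
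\[
 B(\zeta)=\prod_{j=1}^K\frac{\zeta-t_j}{1-t_j\zeta},\qquad
 \omega_j=-\frac{B(0)}{t_jB'(t_j)} .
\]
For $f\in\mathcal H$ and $q<R<1$, the residue theorem gives
\[
 f(b)-\sum_j\omega_jf(a_j)
 =\frac{B(0)}{2\pi i}\oint_{|\zeta|=R}\frac{f(\phi^{-1}(\zeta))}{\zeta B(\zeta)}\,d\zeta .
\]
As $R\to1$, $|B|\to1$ uniformly on the contour, while $|B(0)|\le q^K$. Thus
$\ell_0(f)=\sum_j\omega_jf(a_j)$ satisfies $\|\ell_0-\ell_b\|\le q^K$.

To meet the two equalities in Eq.~\eqref{eq:adm}, set
\[
 \ell_1(f)=\ell_0(f)+e_0f(a_1)+e_1\frac{f(a_2)-f(a_1)}{G(a_2)-G(a_1)},
\]
with $e_0=1-\ell_0(1)$ and $e_1=z_b-\ell_0(G)-e_0G(a_1)$. Both coefficients are $O(q^K)$. By
Cauchy's estimate, the difference quotient is at most $\|f\|/(h\min_AG')$ in modulus, however
close $a_1$ and $a_2$ are. Hence $\ell_1$ is $\theta$-admissible for some $K$ that does not depend
on the group or on $\delta$.

The coefficients of $\ell_1$ are real, and
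\[
 \omega_j=(1-t_j^2)\prod_{k\ne j}\frac{t_k(1-t_jt_k)}{t_k-t_j}.
\]
Since $|t_k-t_j|\ge\delta\min_A\phi'$ and $|G(a_2)-G(a_1)|\ge\delta\min_AG'$, their absolute
values sum to at most a constant $L$ determined by $K$ and $\delta$.

Define the book by averaging these coefficients over the $m$ disjoint groups, with zero weight on
all other units. Admissibility is preserved by averaging. The book has $\sum_iw_i=1$,
$\|w\|_1\le L$ and $|w_i|\le L/m$, so $\sum_iw_i^2\le L^2/m$. By Step 2, $x_i=X(a_i)$ is a rest.
Its level is $c\,\ell(G)+y=z_b$. This proves (i), and Step 3 gives (iii).

\emph{Step 5: the finite ensemble.} Let the initial states $s_i$ be independent and uniform on
$[0,1]$, and let $\ell$ be the functional of the book. By Eq.~\eqref{eq:mf} there is a time $T$,
independent of the list, with $\|u^\ell_T-X\|\le r(L)/2$. The variables
$\tilde x^{(i)}_n=u^\ell_n(a_i,s_i)$ are real, uniformly bounded and independent across $i$. They
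obey Eq.~\eqref{eq:model} with the field replaced by its expectation. Put
\[
 Z_n=\sum_iw_i\Bigl[g_{a_i}\bigl(\tilde x^{(i)}_n\bigr)
 -\mathbb E\,g_{a_i}\bigl(\tilde x^{(i)}_n\bigr)\Bigr].
\]
Let $R_1$ bound $|g_a|$ and $|g_a'|$ for $a\in A$, at all points within unit distance of the
possible values of $\tilde x^{(i)}_n$. Hoeffding's inequality \cite{hoeffding} gives, for each
$\tau>0$,
\begin{equation}
 \Pr\Bigl[\max_{n<T}|Z_n|>\tau\Bigr]\le2T\exp\Bigl(-\frac{\tau^2m}{2R_1^2L^2}\Bigr).
 \label{eq:hoeff}
\end{equation}
The error $E_n=\max_i|x^{(i)}_n-\tilde x^{(i)}_n|$ starts at zero. As long as $E_n\le1$,
\[
 E_{n+1}\le R_1(1+L)E_n+|Z_n| .
\]
Choose $\tau$, depending only on $T$, $R_1$ and $L$, so that $\max_{n<T}|Z_n|\le\tau$ implies
$E_n\le r(L)/2$ for all $n\le T$. On that event the true state at time $T$ is within $r(L)$ of the
rest, and it converges by Step 2. Equation~\eqref{eq:hoeff} is (ii), with $C=2T$ and
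$\beta=\tau^2/(2R_1^2L^2)$. $\square$

\section{The Ricker family}
\label{app:ricker}

Here $A=[b,a_+]$, $y=\eps$, $X\equiv G\equiv1$ and $\gamma(a)=1-a$. The hypotheses give $|\mu|<1$
on $A$. Steps 2, 3 and 5 of Appendix~\ref{app:basin} apply unchanged, because $g_a(x)$ is entire
in both variables and real for real arguments. In Step 4 the two constraints coincide, so the term
containing $e_1$ is omitted. It remains to supply the attraction properties used in Step 1, now
with $u_0=R_0s$.

The following consequence of Singer's theorem \cite{singer} is used, as given in Ref.~\cite{liz}.
Let a $C^3$ map of a compact interval into itself have at most one critical point, a maximum, and
negative Schwarzian derivative elsewhere. If it has a unique fixed point, and that point is
linearly stable, then the fixed point attracts the whole interval.

For $c>0$, both $g_a$ and $f_a=cg_a+\eps$ have the Schwarzian derivative
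\[
 -\frac{a^2\,[(ax-2)^2+2]}{2(1-ax)^2}<0 .
\]
Choose $R>\max(1,R_0)$ that also bounds all $g_a$, $a\in A$, on $[0,\infty)$. Then $u_n$ stays in
$[0,R]$ for $a\in A$.

For every small $\sigma>0$, the map $g_b$ sends $[\sigma,R]$ into itself. Its only fixed point
there is $1$, which is stable because $0<b<2$. The interval $I_1$ lies in such a set, since
$y_0>0$. As before, $I_n$ shrinks to $1$ and $y_n\to\eps$.

The map $f_a$ sends $[0,R]$ into itself, with $f_a(x)>x$ for $x<1$ and $f_a(x)<x$ for $x>1$. Its
unique fixed point $1$ is stable, so it attracts $[0,R]$. For $c=0$ this is immediate. The rest of
Step 1 applies with $[0,R]$ as the state interval, which proves Theorem 3. $\square$

\end{document}
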